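# Periodic wave trains in the wake of invasion for delayed monostable reaction-diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $u_t=u_{xx}-u+g(u(t-h,x))$ with an analytic birth function satisfying $|g'|\le g'(0)$, in the regime where its slowest semi-wavefront connects $0$ to a periodic wave train. We prove that every solution with steep (for instance, compactly supported) data converges to an explicit logarithmic modulation of this semi-wavefront. The convergence is uniform on a region extending a distance $\delta t$ behind the front. The data need not be close to the wave, and the wave train need not be stable. As an application, we find an open set of parameters of the diffusive Nicholson's blowflies equation for which every localized invasion fills a positive fraction of the invaded territory with periodic waves, although these waves are spectrally unstable.

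## 1 Introduction and main results

Let $h>0$ and consider
$$u_t=u_{xx}-u+g(u(t-h,x)),\quad t>0,\ x\in\mathbb R;\qquad u(s,x)=w_0(s,x),\quad s\in[-h,0].\tag{1}$$
We assume:

**(H)** $g:\mathbb R_+\to\mathbb R_+$ is bounded and real analytic (also at $0$), $g(0)=0$, and $g>0$ on $(0,\infty)$. It has one positive fixed point $\kappa$, with $g'(\kappa)<1$. Moreover $p:=g'(0)>1$ and $|g'(u)|<p$ for $u>0$.

Let $c>0$ be the critical speed, for which $\chi_0(\nu)=\nu^2-c\nu-1+pe^{-\nu ch}$ has a double positive zero $\lambda$. By [1, 9], the profile equation
$$\phi''-c\phi'-\phi+g(\phi(z-ch))=0\tag{2}$$
has, up to translation, exactly one bounded positive solution with $\phi(-\infty)=0$ and $\liminf_{z\to+\infty}\phi(z)>0$. The wave $\phi(x+ct)$ is the slowest semi-wavefront, and it is pulled. We consider steep data:

**(IC)** $w_0\not\equiv0$ is continuous, bounded, non-negative and locally Hölder in $x$, and $w_0(s,x)\le Ce^{\lambda^\sharp x}$ for some $\lambda^\sharp>\lambda$.

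Solar and Trofimchuk [22] proved global stability of wavefronts for monotone $g$, and for unimodal $g$ when $\kappa$ attracts for all delays. For Nicholson's function $g(u)=pue^{-u}$ this covers $p<e^2$. Beyond that threshold $\kappa$ loses stability as $h$ grows, and $\phi$ may oscillate forever [23]. Weighted estimates still give convergence on half-lines for data asymptotic to a wave [21, 22]. They do not tell us what a localized invasion leaves behind.

Simulations of oscillatory population models show a band of periodic waves behind the front, often followed by irregular oscillations [19, 20]. The marginal stability conjecture [5, 18] predicts that this band is the wave train selected by the slowest front. Avery and Scheel [6] proved the conjecture for open sets of steep data when the wake is a stable constant state. For the FitzHugh–Nagumo system, stability of pulled pattern-forming fronts was proved in [4], and selection of pushed ones in [3]. These results are local and require a stable wake.

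Our only further hypothesis concerns the profile equation.

**(W)** Equation (2) has a non-constant solution $\Phi$ of minimal period $P$ with $\phi(z)-\Phi(z)\to0$ as $z\to+\infty$. The linearization of (2) at $\Phi$ has no Floquet exponents with $0\le\operatorname{Re}\nu\le\lambda$, apart from the algebraically simple exponent $0$.

Under (W), the Fredholm alternative gives exactly one real $\beta$ for which the equation
$$w_t=w_{zz}-cw_z-w+g'(\Phi(z-ch))\,w(t-h,z-ch)\tag{3}$$
has a solution $(t-\beta z)\Phi'(z)+\Phi_1(z)$ with $P$-periodic $\Phi_1$. The number $1/\beta$ is the group velocity in the frame of the front. We write $z_\pm=\max\{\pm z,0\}$.

**Theorem 1.** *Assume* (H), (IC) *and* (W). *Then there are $\delta>0$ and $x_0\in\mathbb R$ such that*
$$\lim_{t\to\infty}\ \sup_{z\le\delta t}\Big|u(t,z-ct)-\phi\Big(z+x_0-\frac{3}{2\lambda}\ln(t-\beta z_+)\Big)\Big|=0 .$$

For compactly supported data the same holds, by reflection, at the right front. Hypothesis (W) does not imply that $\Phi$ is stable for (1), as the next result shows. For $r\ge6$, let $P_*(r)$ be the period of the unique slowly oscillating periodic solution of Wright's equation with parameter $r$. The set where $P_*'(r)>0$ is open and unbounded (see Section 7).

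**Theorem 2.** *Let $g(u)=pue^{-u}$ and $h=r/\ln p$ with $r\ge6$. For all large $p$, locally uniformly in $r$, hypothesis* (W) *holds, so Theorem 1 applies to every datum satisfying* (IC). *If $P_*'(r)>0$ and $p$ is large, the selected wave train is spectrally unstable: equation* (3) *has a solution that is bounded in $z$ and grows exponentially in $t$.*

**Remark.** The constant $\delta$ is not explicit and may depend on $w_0$. We make no claim about $z>\delta t$, and we verify (W) only in the range of Theorem 2.

The difficulty is that steep data approach $\phi$ only algebraically, while an unstable wake amplifies errors by $e^{Cz}$. This suggests a coherent band of length $O(\ln t)$ only. We show that the solution near the front is analytic in time on the scale $t$, up to exponentially small errors. The frequencies amplified by the wake are therefore exponentially weak. This is the mechanism of Neishtadt's delayed loss of stability [15], and it is related to the large-scale analyticity of [2]. The phase of the wave train is a neutral mode, which we control by a weight of Cauchy–Kovalevskaya type [16]. We also use the weighted Lipschitz estimates of [22] and barriers modelled on [11]. Along the way we need Bramson's lag [8] for (1), which was posed as a problem in [7].

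Section 2 locates the front, Sections 3 and 4 construct an extension to complex times, and Section 5 treats the profile equation. Theorems 1 and 2 are proved in Sections 6 and 7.

## 2 Super- and sub-solutions: location of the front

From now on $u(t,z)$ is the solution in the frame $z=x+ct$. We have $0\le u\le K:=\max\{\sup w_0,\sup g\}$, and $u>0$ for $t>h$. Put
$$m(t)=\tfrac3{2\lambda}\ln t,\qquad \xi=m(t)-z,\qquad D=1+c\lambda-\lambda^2=pe^{-\lambda ch},$$
$$(Sw)(t,z)=w(t-h,z-ch),\qquad\mathcal H=\partial_t-\partial_z^2-Dch\,\partial_z+D,\qquad\mathcal P=\mathcal H-DS .$$
Since $2\lambda-c=Dch$, the function $w=e^{-\lambda z}u$ satisfies
$$\mathcal Pw=-F,\qquad 0\le F:=e^{-\lambda z}S(pu-g(u))\le C\,S(uw).$$
For large $t$, the shift $S$ maps each region $\xi\ge\xi_0$ into itself. Linear equations with a non-negative coefficient in front of $S$ therefore obey the comparison principle there, by the method of steps (cf. [22, Lemma 1]).

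**Lemma 1.** *There are $C,a_0>0$ such that, for large $t$,*
$$w\le Ct^{-3/2}(1+\xi)(1+\xi/\sqrt t)^{-5}\quad(\xi\ge0),\qquad u\ge a_0\quad(m(t)\le z\le ct).\tag{4}$$

*Proof.* Let $d_0=(1+Dc^2h^2/2)/(1+Dh)$, $\theta=\xi/\sqrt{d_0t}$ and $[\psi]_a=t^{-1-a}\psi(\theta)$. If $|\psi^{(j)}|\le C(1+|\theta|)^{-4-j}$ for $j\le3$, Taylor's formula gives
$$\mathcal P[\psi]_a=(1+Dh)t^{-2-a}\Big(-\psi''-\tfrac\theta2\psi'-(1+a)\psi+O\big(t^{-1/2}(1+|\theta|)^{-4}\big)\Big).$$
For $\psi_0=\theta e^{-\theta^2/4}$ the main term in the bracket is $-a\psi_0$. Let $\psi_1$ be smooth, positive for $\theta>0$, equal to $\theta-\theta^2$ near $0$ and to $\theta^{-4}$ near $+\infty$. For $\psi_1$ and $a=1/4$, the main term is positive near $0$ and asymptotic to $\frac34\theta^{-4}$ at $+\infty$. Hence, for large $A$, the functions
$$f_\pm(t,\xi)=[\psi_0]_0\pm\big([\psi_1]_{1/4}-A[\psi_0]_{1/4}\big)$$
satisfy $\pm\mathcal Pf_\pm\ge0$ for $\xi\ge-3\sqrt{d_0}$ and large $t$. Also $t^{3/2}f_\pm\to\xi/\sqrt{d_0}$ locally uniformly as $t\to\infty$, and $\pm f_\pm\sim t^{-5/4}\theta^{-4}$ as $\xi\to\infty$.

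On bounded time intervals $w$ decays exponentially as $z\to-\infty$, by (IC). At $\xi=0$ we have $w\le Kt^{-3/2}$. Comparison with a multiple of $f_+(t,\xi+1)$ proves the first bound.

That bound gives $\mathcal Pw+VSw\ge0$ with $V=C(1+\xi)e^{-\lambda\xi}$. For large $\xi_0$ we have $V\le D$ on $\xi\ge\xi_0$, and
$$f_-(t,\xi-\xi_0-2\sqrt{d_0})+t^{-3/2}e^{-\lambda(\xi-\xi_0)/2}$$
is a sub-solution there for large $t$. Indeed, $\mathcal P$ multiplies the last term by a negative constant plus $O(1/t)$, and this dominates the contribution of $V$. The sub-solution is negative at $\xi=\xi_0$ and for large $\xi$. So a small multiple of it stays below $w$, and $u$ is bounded away from $0$ on a strip $\xi_1\le\xi\le\xi_1+ch$.

Finally, $g(u)\ge p'\min\{u,a\}$ on $[0,K]$ for some $p'>1$ and $a>0$. Let $1+A^{-2}<p'$. A first-contact argument shows that, in the original variables, the solution eventually stays above a small multiple of $\cos(x/A)$ on $|x|\le\pi A/2$. Thus $u(t,ct)$ is bounded away from $0$. The same argument with a small constant, between the strip and the line $z=ct$, gives the second bound. ∎

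## 3 The linear equation on a half-line

Put
$$G(t,z)=\frac{1_{t>h}\,e^{-(t-h)}}{\sqrt{4\pi(t-h)}}\exp\Big(-\frac{(z-ct)^2}{4(t-h)}\Big),\qquad\iint e^{-st-\nu z}G=\frac{e^{-h(s+c\nu)}}{s+1+c\nu-\nu^2}.\tag{5}$$
Let $G_0=\int G\,dt$ and $k=pe^{-\lambda z}G$. Then $k$ is the kernel of $D\mathcal H^{-1}S$. It is a probability density, and its mean in $z$ is zero because $\lambda$ is a double zero of $\chi_0$.

Let $1_-$ be the indicator of $z<0$. Fix a small $\eta\in(0,\lambda)$ and put $\omega(z)=\min\{1,e^{\eta z}\}$. Let $X$ be the space of functions on $z<0$ with norm $\sup|v|/(1+|z|)$, and $Y$ the space of functions on $\mathbb R$ with norm $\sup|b|/\omega$.

For functions vanishing when $t\le0$, the equation $v=f+k*(1_-v+b)$ on $z<0$ is solved by steps. We write its solution as
$$v=Rf+\mathcal K*b.$$
The operators $\mathcal K(t):Y\to X$ are positive. Let $\Sigma=\{\zeta:|\operatorname{Im}\zeta|\le\frac12\operatorname{Re}\zeta\}$.

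**Lemma 2.** *The following holds for all small $\gamma>0$.*

(a) *$\mathcal K=\mathcal K_1+\mathcal K_2$, where $\mathcal K_1$ is entire and real on $\mathbb R$,*
$$\|\mathcal K_1(\zeta)\|\le C\min\{\gamma^{3/2},|\zeta|^{-3/2}\}\ \text{ in }\Sigma,\qquad\int_0^\infty e^{\gamma t/2}\|\mathcal K_2(t)\|\,dt<\infty,$$
*and $C$ does not depend on $\gamma$.*

(b) *Let $f$ be real and Lipschitz in $t$, with $\|f\|_X+\|f_t\|_X\le e^{-Dt/2}$. Then $Rf=H_1+H_2$ for $t>0$, where $H_1$ is entire and real on $\mathbb R$, and*
$$\|H_1(\zeta)\|+(1+|\zeta|)\|H_1'(\zeta)\|\le C_\gamma\ \text{ in }\Sigma,\qquad\|H_2\|+\|H_2'\|\le C_\gamma e^{-\gamma t}.$$

*Proof.* Put $k_s=\int e^{-st}k\,dt$ and $R(s)=(I-k_s*1_-)^{-1}$.

For $\operatorname{Re}s\ge0$, $s\ne0$, we have $\int|k_s|<1$, and this integral is $O(1/|s|)$ at infinity. So for each $s_0>0$ there is $\gamma_0>0$ with $\int|k_s|e^{\gamma_0|z|}\le1-\gamma_0$ for $|s|\ge s_0$, $\operatorname{Re}s\ge-\gamma_0$. There the Neumann series converges in $X$, and $R(s)=I+k_s*1_-+O(|s|^{-2})$.

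Now let $s$ be small, with $|\arg s|\le3\pi/4$, and put $\sigma=\sqrt s$. The transform of $k_s$ is $De^{-hs-ch\mu}/(s+D-\mu^2-Dch\mu)$. For $s=0$ it equals $1$ on the imaginary axis only at $\mu=0$, which is a double root. For small $s$ it therefore equals $1$ at exactly two points of a fixed strip $|\operatorname{Re}\mu|\le\eta_0$. These points $\mu_\pm=\pm\sigma/\sqrt{d_0}+O(\sigma^2)$ are analytic in $\sigma$, and $\pm\operatorname{Re}\mu_\pm\ge|\sigma|/C$.

By the residue theorem, on the whole line $(I-k_s*)^{-1}-I$ has the kernel
$$A_+e^{\mu_+z}1_{z<0}+A_-e^{\mu_-z}1_{z>0}+O(e^{-\eta_0|z|}).$$
The remainder is analytic in $s$. The functions $\sigma A_\pm$ are analytic in $\sigma$ and agree at $\sigma=0$.

On $z<0$, the kernel $k_s$ is a multiple of $e^{\nu z}$, where $\nu^2+Dch\nu=s+D$ and $\operatorname{Re}\nu>0$. Hence, if $V$ is the whole-line solution with right-hand side $1_-f$, then
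$$R(s)f=V-e^{\mu_+z}(\nu-\mu_+)\int_0^\infty e^{-\nu z'}V(z')\,dz'.$$
So $R(s)-I$ has the kernel
$$e^{\mu_\pm(z-z')}\Big[A_\pm-\frac{\nu-\mu_+}{\nu-\mu_-}A_-e^{(\mu_+-\mu_-)\max\{z,z'\}}\Big]+O(e^{-\eta_0|z-z'|})+e^{\mu_+z}O(e^{\eta_0z'}),$$
with the upper signs for $z<z'$. The bracket and the $O$-terms are analytic in $\sigma$. With $n=1+\min\{|z|,|z'|\}$, the bracket is at most $C\min\{n,|\sigma|^{-1}\}$ and its $\sigma$-derivative is at most $Cn^2$. Integrating in $z'$ gives
$$\|R(s)\|_{X\to X}\le C/|s|,\qquad\|\hat{\mathcal K}(s)-\hat{\mathcal K}(0)\|_{Y\to X}\le C|s|^{1/2},\tag{6}$$
where $\hat{\mathcal K}(s)=R(s)k_s$.

Let $\Gamma$ be the broken line from $-\gamma-i\gamma$ through $0$ to $-\gamma+i\gamma$. Let $\Gamma'$ be the same line with a detour to the right of $0$. Define
$$\mathcal K_1(\zeta)=\frac1{2\pi i}\int_\Gamma e^{s\zeta}\big(\hat{\mathcal K}(s)-\hat{\mathcal K}(0)\big)ds,\qquad H_1(\zeta)=\frac1{2\pi i}\int_{\Gamma'}e^{s\zeta}R(s)\hat f(s)\,ds .$$
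We have $\operatorname{Re}(s\zeta)\le-|s||\zeta|/C$ on $\Gamma\times\Sigma$. The bounds in $\Sigma$ follow from (6), using a detour of radius $\min\{\gamma,1/|\zeta|\}$.

For the remainders, apply Laplace inversion to $\hat{\mathcal K}-k_s$ and to $s^j(R-I-k_s*1_-)\hat f$, $j=0,1$. These are $O(|s|^{-2})$ at infinity. Move the contour to $\Gamma$ (or $\Gamma'$) and the two vertical rays on $\operatorname{Re}s=-\gamma$. The rays contribute $O(e^{-\gamma t})$. So do the integrals over $\Gamma$ of the subtracted terms, which are analytic near $0$. ∎

## 4 Extension to complex times and convergence near the front

Fix a large integer $M$, and let $T$ be large. Constants below do not depend on $T$. Translate the coordinates so that $(T,m(4T))$ becomes $(0,M)$, and keep the notation $w=e^{-\lambda z}u$. By Lemma 1, for $-3h-2\le t\le3T$,
$$u\le C_0(1+M-z)e^{\lambda(z-M)}\quad(z\le M),\qquad a_0\le u\le K\quad(M\le z\le cT/2),\tag{7}$$
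with $C_0$ independent of $M$.

Define closed convex sets $\mathcal C_z\subset\mathbb C$ as follows.

- For $z<0$, it is the disc about $0$ of radius $2C_0(1+M-z)e^{\lambda(z-M)}$.
- For $0\le z<M$, it is a thin neighbourhood of $[0,K]$.
- For $z\ge M$, it is a fixed neighbourhood of $[a_0,K]$ on which $|g'|\le L_1<p$.

Let $\Pi$ be the nearest-point projection onto $\mathcal C_z$, and put
$$n(z,v)=e^{-\lambda z}\big(g(\Pi u)/p-1_-\Pi u\big),\qquad u=e^{\lambda z}v.$$
Then $|n|\le C\omega$. The Lipschitz constant $\Lambda(z)$ of $n(z,\cdot)$ can be taken to be $C(1+M-z)e^{\lambda(z-M)}$ for $z<0$, arbitrarily close to $1$ on $[0,M)$, and $L_1/p$ for $z\ge M$.

Let $\chi(t)$ be a smooth cut-off, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The function $e=e^{-\lambda z}g(u)/p-1_-w-n(z,w)$ vanishes for $z\le cT/2$, $t\le3T$, and $|e|\le Ce^{-\lambda z}$. Define
$$f=\chi w-k*\big(1_-\chi w+\chi n(z,\chi w)+\chi e\big).$$
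Then $\mathcal Hf$ is supported in $0\le t\le1+h$. By (7) and interior parabolic estimates,
$$|f|+|f_t|\le Ce^{-Dt/2}(1+z_-),\qquad e^{\lambda z}(|f|+|f_t|+|f_z|)\le Ce^{-t}.$$

We write complex times in the upper half-plane as $\zeta=t+\vartheta y$, with $\vartheta=1+i/2$ and $y\ge0$. Put $|\nabla v|=\max\{|v_t|,|v_y|\}$ and $\mathfrak d=\partial_y-\vartheta\partial_t=-i\bar\partial$. For $v(t,y,z)$ vanishing when $t\le0$, let $b=\chi n(z,v)$. Define $\mathcal Tv$ on $z<0$ by
$$\begin{aligned}\mathcal Tv={}&Rf+\chi\,[H_1(\zeta)-H_1(t)]+\mathcal K_2*b\\&+\int_0^\infty\mathcal K_1(s+\vartheta y)\,b(t-s,0)\,ds+\vartheta\int_0^y\mathcal K_1(\vartheta s)\,b(t,y-s)\,ds,\end{aligned}\tag{8}$$
and on $z\ge0$ by $\mathcal Tv=f+k*(1_-v+b)$. Convolutions are taken at fixed $y$. Thus the slow part of the memory is integrated along a complex path ending at $\zeta$.

A point $(t,y,z)$ is called *regular* if $t>1$ and $e^{\lambda z}v$ lies in the interior of $\mathcal C_z$.

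**Lemma 3.** *For suitable $M,\gamma$ and $\epsilon_0>0$, the map $\mathcal T$ has a fixed point $v$ with the following properties.*

(a) *$v(t,0,\cdot)$ is real, and $|v(t,0,z)-w(t,z)|\le Ce^{-\lambda cT/2}(1+z_-)$ for $1\le t\le3T$.*

(b) *$|v|+(1+t)|\nabla v|\le C(1+z_-)$ for $t\ge0$.*

(c) *Let $\varpi(t,y)$ be bounded away from $0$ and non-decreasing in $y$, with $|\partial_t\ln\varpi|\le\epsilon_0$, and $\varpi\ge e^{-\gamma t}$ for $t\ge0$. If $|\nabla v|\le A\varpi(1+z_-)$ at all non-regular points, then $|\mathfrak dv|\le C(1+A)\varpi(1+z_-)$ everywhere.*

*Proof. A weight in $z$.* Let $\bar k=\int k\,dt$ and $\bar{\mathcal K}=\int\mathcal K\,dt$. Since $\bar k$ has mean zero, convolution with $\bar k$ multiplies $e^{\eta z}$ by a number greater than $1$. Let $\Lambda_0=1$ for $z<M$ and $\Lambda_0=L_1/p$ for $z\ge M$. Put $\Psi_0=1-\epsilon\min\{e^{\eta(z-M)},A_0\}$. If $A_0$ is large and then $\epsilon$ is small,
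$$\Psi_0-\bar k*(\Lambda_0\Psi_0)\ge c_1\min\{1,e^{\eta(z-M)}\},$$
with $c_1>0$ independent of $M$. For $z<M$ this comes from the factor just mentioned, and for $z\ge M$ from $L_1<p$.

As $\eta<\lambda$, the excess of $1_-+\Lambda$ over $\Lambda_0$ is absorbed once $M$ is large and the sets $\mathcal C_z$, $0\le z<M$, are thin. Thus $\Psi_0-\bar k*((1_-+\Lambda)\Psi_0)\ge c_2\omega$ with $c_2>0$. Since $\Lambda\le C\omega$ and $\bar k*\omega\le C\omega$, iteration on $z<0$ gives $\bar{\mathcal K}\omega\le C$ and $\bar{\mathcal K}(\Lambda\Psi_0)\le(1-4c_3)\Psi_0$ for some $c_3>0$. Let $\Psi$ be $\Psi_0$ plus a small positive multiple of $z_-$. Then $\Psi\asymp1+z_-$ and $\Lambda\Psi\le C\omega$, and for small $c_3$
$$\bar{\mathcal K}(\Lambda\Psi)\le(1-3c_3)\Psi\quad(z<0),\qquad\bar k*((1_-+\Lambda)\Psi)\le(1-3c_3)\Psi\quad(z\ge0).$$

*Weights in time.* By Lemma 2, $\int\|\mathcal K_1\|\le C\sqrt\gamma$ along every ray in $\Sigma$. Choose $\gamma$ small. Then choose $\epsilon_0\le\gamma/2$ so that $\int\|\mathcal K_2\|(e^{\epsilon_0s}-1)\,ds$ and the analogous integral for $k$ are small.

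Suppose that $|\partial_t\ln\varpi|\le\epsilon_0$, $|v|\le\varpi\Psi$ and $|b|\le\varpi\Lambda\Psi$. Then $\mathcal K_2*b$ on $z<0$, and $k*(1_-v+b)$ on $z\ge0$, are bounded by $(1-2c_3)\varpi\Psi$. The last integral in (8) is $O(\sqrt\gamma)\varpi\Psi$ if $\varpi$ is non-decreasing in $y$. The other integral is $O(\sqrt\gamma)\varpi\Psi$ for $\varpi=1$. It is also so for $\varpi=(1+\epsilon_0t_+)^{-1}$, as one sees by splitting it at $s=t/2$.

*Conclusion.* Taking $\varpi=1$, we see that $\mathcal T$ is a contraction. For $y=0$ it is causal, and $\chi w$ is a fixed point up to the extra source $\chi e$. This proves (a).

The two integrals in (8) commute with $\partial_t$. Integration by parts shows that $\mathfrak d$ maps their sum to
$$\vartheta\int_0^y\mathcal K_1(\vartheta s)\,(\mathfrak db)(t,y-s)\,ds.\tag{9}$$
The free terms have gradient $O((1+t)^{-1})\Psi$. So $\mathcal T$ preserves the closed set of Lipschitz functions with $|\nabla v|\le C(1+\epsilon_0t)^{-1}\Psi$, for large $C$. This proves (b).

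At regular points $n$ is holomorphic, so $|\mathfrak db|\le\Lambda|\mathfrak dv|$. At the other points $|\mathfrak db|\le C(1+A)\varpi\omega$. The operator $\mathfrak d$ maps the free terms to $O(e^{-\gamma t})\Psi$. By (9), the finite number $\sup|\mathfrak dv|/(\varpi\Psi)$ is at most $1-c_3$ times itself plus $C(1+A)$. This proves (c). ∎

**Lemma 4.** *In the coordinates of Section 2, there is $x_0$ such that $u(t,z+m(t))\to\phi(z+x_0)$ uniformly on each half-line $z\le Z$.*

*Proof.* By Lemma 3(a,b), near the front $|u(t',z)-u(t,z)|\le C(t'-t)/t+o(1)$ for $t\le t'\le2t$. Hence every local limit of $u(t+\cdot,m(t)+\cdot)$ solves (2). By (4) it is a semi-wavefront, and so a translate of $\phi$. Thus $u(t,z+m(t))-\phi(z+x(t))\to0$ on half-lines for a bounded function $x(t)$. Moreover $x(t')-x(t)\to0$ as $t\to\infty$, $t'/t\to1$. It remains to show that $x(t)$ converges.

Put
$$\mathcal M_0=\int w\,dz+D\int_{t-h}^t\!\int w\,dz\,dt',\qquad\mathcal M_1=\int\xi w\,dz+D\int_{t-h}^t\!\int(m(t)-z-ch)\,w\,dz\,dt'.$$
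Then $\mathcal M_0'=-\int F\,dz$ and $\mathcal M_1'=m'\mathcal M_0-\int\xi F\,dz$. By (4), $\mathcal M_0=O(t^{-1/2})$ and $F\le Ct^{-3/2}(1+|\xi|)^2e^{-\lambda|\xi|}$. So $\mathcal M_1$ converges.

Let $\Omega(s,\theta)$ be a weak limit of $Tw(Ts,m(Ts)-\sqrt T\theta)$. Taylor expansion of test functions shows that $\Omega_s=d_0\Omega_{\theta\theta}$ on $\theta>0$. Also $0\le\Omega\le Cs^{-3/2}\theta(1+\theta/\sqrt s)^{-5}$ and $(1+Dh)\int\theta\Omega\,d\theta=\lim\mathcal M_1$. As $s\to0$, the measure $\theta\Omega\,d\theta$ concentrates at $0$. The Dirichlet heat kernel representation then gives $\Omega=A\,s^{-3/2}\theta e^{-\theta^2/4d_0s}$, with $A$ determined by $\lim\mathcal M_1$.

Since $\mathcal M_0$ is monotone, it follows that $\sqrt t\,\mathcal M_0(t)$ converges. On the other hand, dominated convergence gives $-\mathcal M_0'=(C_\phi+o(1))t^{-3/2}e^{\lambda x(t)}$, where $C_\phi=\int e^{-\lambda z}(p\phi-g(\phi))(z-ch)\,dz>0$. Integrate this over $[t,(1+\epsilon)t]$ and let $t\to\infty$, then $\epsilon\to0$. We conclude that $x(t)$ converges. ∎

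## 5 Stability lemma for the profile equation

By (5) and $L_1<p$, we can fix $\lambda'\in(\lambda/2,\lambda)$ and a small $\epsilon_1>0$ such that
$$L_1\iint e^{\epsilon_1t-\nu z}G<1\qquad\text{for }\nu=\lambda',\lambda.\tag{10}$$

Hypothesis (W) implies a Liouville property. *A solution of the linearization of* (2) *at $\Phi$ which grows at most polynomially at $-\infty$ and is $O(e^{\lambda z})$ at $+\infty$ is a multiple of $\Phi'$.* Indeed, by the spectral decomposition [10, Chapter 8], the first condition makes it a finite sum of Floquet solutions with $\operatorname{Re}\nu\ge0$. The second excludes $\operatorname{Re}\nu>\lambda$.

**Lemma 5.** *Let $a,w:\mathbb R\to\mathbb C$ be measurable, with $|a|\le L_1$ and $w=O(1+e^{\lambda z})$. Given $L>0$, put*
$$A=\sup_{z\le0}\frac{|w|}{(1+|z|)^2},\qquad E=\sup_{z\ge-L}\frac{|w-G_0*(aw)|}{\max\{1,e^{\lambda z}\}}.$$

(i) *$|w(z)|\le C(A+E)e^{\lambda z}$ for $z\ge0$.*

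(ii) *For each $\epsilon>0$ there are $L,\epsilon',C_\epsilon>0$ with the following property. If $|a-g'(\Phi(\cdot+\psi))|\le\epsilon'$ on $[-L,L]$ for some $\psi$, then there is $\theta$ with $|\theta|\le C(A+E)$ and*
$$|w-\theta\Phi'(\cdot+\psi)|\le\epsilon A+C_\epsilon E\quad\text{on }[0,P+1].$$

*Proof.* Part (i) follows by applying (10) to $1_{z\ge0}|w|$.

For (ii), let $\theta$ give the best approximation on $[0,P+1]$. Its bound follows from (i). Suppose that the estimate fails for $L=C_\epsilon=1/\epsilon'=n$, $n=1,2,\dots$. By (i), $E_n\le CA_n/n$, and we may normalize $A_n=1$. The functions $G_0*(a_nw_n)$ are locally equicontinuous. Along a subsequence, $\psi_n$ converges modulo $P$, and $w_n$ converges locally uniformly to a solution of the linearized equation as in the Liouville property. The limit is a multiple of $\Phi'(\cdot+\psi)$, a contradiction. ∎

## 6 Proof of Theorem 1

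We use the coordinates of Section 4. Put $U=e^{\lambda z}v$, and extend it to the lower half-plane by $U(\bar\zeta)=\overline{U(\zeta)}$. For $z\ge M$, $t\ge0$ and some $\eta_1>0$,
$$U=G*\big(1_{z\ge M}\,\chi\,g(\Pi U)\big)+U_0,\qquad|U_0|+|\partial_zU_0|+(1+t)|\nabla U_0|\le C(e^{-\eta_1z}+e^{-t/2}).\tag{11}$$
Here $U_0$ collects $e^{\lambda z}f$ and the sources in $z<M$, which are estimated by Lemma 3(b). Differentiating (11) and using (10), we get
$$|\nabla U|\le Ce^{\lambda'z}/(1+t),\qquad z\ge M.\tag{12}$$

For small $\delta,\rho>0$ and an integer $1\le\ell\le\rho T$, define
$$d=\ell-|t-2T|-y,\qquad\Delta=\delta d-z,\qquad B=\ell^{-1/2}(1+\Delta_+)^{-1/2}e^{\lambda'\Delta_-}.$$
The set $\Delta\ge0$ is a cone over a region of complex times of size $\ell$. If $d\le-\rho T$ or $z\ge cT/4$, then $B$ is exponentially large in $T$. Also $1/(1+t)\le C\rho B$ for $z\ge M$ and large $T$.

**Proposition 6.** *There are $\delta,N,\rho>0$ such that, for large $T$ and all $1\le\ell\le\rho T$,*
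$$|\nabla U|\le NB\qquad\text{for all }t,\ y\ge0,\ z\ge M.\tag{13}$$

*Proof.* For $\ell=1$, (13) follows from (12). For small $\delta$, replacing $\ell$ by $\ell+1$ reduces $B$ by at most a factor $2$. It therefore suffices to assume (13) and prove it with $N/2$.

We shall choose, in this order, a small $\varsigma$, a large integer $Z$, and small $\delta$, $N$, $\rho$. Constants $C$ are independent of all of these. Constants $C'$ may depend on $\varsigma,Z,\delta$. Put $\alpha=\lambda/\lambda'-1\in(0,1)$ and $\sigma=\delta+C'N^\alpha$.

*Step 1: $U$ is almost holomorphic.* Let $d>-\rho T$ and $z<cT/4$, so that $T\le t\le3T$ and $y\le2\rho T$. If $z<M$, the point is regular by (7) and Lemma 3(a,b). If $z\ge M$, integration of (13) in $y$ gives
$$|U(t,y,z)-U(t,0,z)|\le C'(N+NB).\tag{14}$$
Hence $NB\ge1/C'$ at every non-regular point with $z\ge M$. At such a point $\Delta<0$, and
$$|\nabla U|\le C'(NB)^{1+\alpha}=C'\varpi e^{\lambda z},\qquad\varpi:=(N\ell^{-1/2})^{1+\alpha}e^{-\lambda\delta d}.$$
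Non-regular points with $z<M$ have $d\le-\rho T$, where $\varpi\ge1$. Lemma 3(c) therefore gives
$$|\bar\partial U|\le C'N^{1+\alpha}\ell^{-1/2}e^{-\lambda\Delta},\qquad z\ge M.\tag{15}$$

*Step 2: reduction to the profile equation.* Put $q(\zeta)=(U(\zeta)-U(\zeta-\varsigma))/\varsigma$, so that $|q|\le CNB$. Let $W=(1+\Delta)^{-3/2}$ for $\Delta\ge0$ and $W=e^{-\lambda\Delta}$ for $\Delta<0$.

On the disc about $\zeta$ of radius $\varrho=(1+\Delta_+)/(10\delta)$, the function $\Delta$ varies by at most $(1+\Delta_+)/2$. By the Cauchy–Pompeiu formula, for $0\le s\le\varrho/2$,
$$|q(\zeta-s)-q(\zeta)|\le C(s/\varrho)\sup|q|+C\varrho\sup|\bar\partial q|,$$
with suprema over the disc. For $s>\varrho/2$ we use $B(t-s)\le e^{C\delta s}B(t)$ and $1\le2s/\varrho$. Together with (15), this yields
$$|q(\zeta-s)-q(\zeta)|\le Ce^{\epsilon_1s}\sigma N\ell^{-1/2}W,\qquad s\ge0.\tag{16}$$
Since $\Delta\le\delta\ell$, we also have
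$$\min\{NB,(NB)^2\}\le CN^{1+\alpha}\ell^{-1/2}W.\tag{17}$$

Fix $(t,y)$ with $d>0$, and put $a(z)=1_{z\ge M}\,g'(\Pi U(t,y,z))$. At time $t-s$, the difference quotient of $\chi g(\Pi U)$ differs from $a\,q(\zeta-s)$ by at most $C'e^{\epsilon_1s}\min\{NB,(NB)^2\}$. This follows from Taylor's formula at regular points, and from $NB\ge1/C'$ at the others. Inserting (16) and (17) into (11), we find
$$|q-G_0*(aq)|\le C\sigma N\ell^{-1/2}W+Ce^{-\eta_1z}/T.\tag{18}$$
Freezing the time in (11) and in its $z$-derivative gives, in the same way,
$$|U-G_0*(1_{z\ge M}\,g(\Pi U))|\le C(NB+e^{-\eta_1z}),\qquad|U_z-G_0*(aU_z)|\le C'NB+Ce^{-\eta_1z}.\tag{19}$$
The function $U_z$ is bounded on $z\ge M$.

*Step 3: $U$ stays near the wave train.* For integers $j\ge M$, let $I_j=[j,j+P+1]$ and
$$e_j=\min_\psi\sup_{I_j}|U(t,0,\cdot)-\Phi(\cdot+\psi)|,$$
with minimizer $\psi_j$. Consecutive intervals share a full period, so $\sup_{\mathbb R}|\Phi(\cdot+\psi_j)-\Phi(\cdot+\psi_{j-1})|\le e_j+e_{j-1}$.

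Apply Lemma 5, with origin at $j$, to $1_{z\ge M}(U(t,0,\cdot)-\Phi(\cdot+\psi_{j-1}))$. The coefficient is the difference quotient of $g\circ\Pi$. By (19),
$$A_j\le C_1\sum_{M\le i<j}\frac{e_i}{(1+j-i)^2},\qquad E_j\le C\big(NB(t,0,j)+e^{-\eta_1j}\big).$$
If $A_j+E_j$ is small, part (i) shows that the hypothesis of part (ii) holds. Shifting the phase by $\operatorname{Re}\theta$, we obtain
$$e_j\le2\epsilon A_j+CE_j.\tag{20}$$
We fix $\epsilon$, and with it $L$, before all the other parameters. We take it so small that convolution with $2\epsilon C_1(1+i)^{-2}$ has norm at most $1/2$ on $\ell^1$, on $\ell^\infty$, and on sequences that are $O((1+j)^{-2})$.

Let $\epsilon_*>0$ be small. By Lemma 4 and (W), there is $Z_1$ such that, for any fixed $Z$ and large $T$, $e_i\le\epsilon_*$ for $Z_1\le i<Z$. Take $Z\gg Z_1$ and $N$ small. Induction in (20) gives $e_j\le\epsilon_*$ for all $Z\le j\le\delta d(t,0)$.

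Now let $Z\le j\le\delta d(t,y)$. By Lemma 5(i) and (14), $U(t,y,\cdot)$ is as close as we wish to $\Phi(\cdot+\psi_j)$ on any fixed interval about $j$. By (11), $U_z$ is likewise close to $\Phi'(\cdot+\psi_j)$.

*Step 4: the neutral mode.* At the fixed point $(t,y)$, for $Z\le j\le\delta d$, put
$$\tilde e_j=\min_\theta\sup_{I_j}|q-\theta U_z|,$$
with minimizer $\theta_j$. For $M\le j<Z$, put $\theta_j=0$ and $\tilde e_j=\sup_{I_j}|q|$. By (12), these last numbers are at most $C'/T$. As $U_z$ is close to a translate of $\Phi'\not\equiv0$,
$$|\theta_j|\le CNB_j,\qquad|\theta_j-\theta_{j-1}|\le C(\tilde e_j+\tilde e_{j-1}),$$
where the index $j$ denotes evaluation at $z=j$.

Apply Lemma 5, with origin at $j$, to $1_{z\ge M}(q-\theta_{j-1}U_z)$. Enlarging $C_1$ beforehand if necessary, we have $A_j\le C_1\sum_{i<j}\tilde e_i(1+j-i)^{-2}$. By (17)–(19),
$$E_j\le C\sigma N\ell^{-1/2}W_j+Ce^{-\eta_1j}(NB_j+1/T).$$
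Step 3 allows us to use part (ii) and to replace $\Phi'$ by $U_z$ in it. Hence $\tilde e_j\le2\epsilon A_j+CE_j$.

Sum this over $j\le J\le\delta d$. The weight $B$ increases with $z$, and $\ell^{-1/2}\sum_{j\le J}W_j\le CB_J$. Therefore
$$\sum_{j\le J}\tilde e_j\le C(\sigma+e^{-\eta_1Z})NB_J+C'/T.$$
On $I_J$ we have $|q|\le\tilde e_J+C|\theta_J|\le C\sum_{j\le J}\tilde e_j$. We conclude that
$$|q|\le C(\sigma+e^{-\eta_1Z})NB+C'\rho B,\qquad Z\le z\le\delta d.\tag{21}$$

*Step 5: closing the estimate.* The function $q$ is the average of $U_t$ over a time interval of length $\varsigma$. By (11), (13) and the continuity of translations of $G$ in weighted $L^1$,
$$|U_t-q|\le o_\varsigma(1)NB+C\rho B,$$
where $o_\varsigma(1)\to0$ as $\varsigma\to0$. The derivative $U_y$ is then controlled by (15). For $M\le z\le Z$ we use (12). So outside $\mathcal O=\{z>\max(Z,\delta d)\}$ we have $|\nabla U|\le\sigma'NB$, where
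$$\sigma'=C\big(o_\varsigma(1)+e^{-\eta_1Z}+\delta\big)+C'N^\alpha+C'\rho/N.$$

Put $B^+=\ell^{-1/2}e^{-\lambda'\Delta}$. Everywhere $B\le\ell^{-1/2}+B^+$, while $B=B^+\ge\ell^{-1/2}$ on $\mathcal O$. Thus (11) gives
$$|\nabla U|\le L_1G*(1_{\mathcal O}|\nabla U|)+C\sigma'NB^+\quad\text{on }\mathcal O.$$
By (10), $|\nabla U|\le C\sigma'NB$ on $\mathcal O$ as well. Choosing the parameters in the stated order, we make $C\sigma'\le1/2$. ∎

*Proof of Theorem 1.* All parameters are now fixed. Take $\ell=\lfloor\rho T\rfloor$, $y=0$ and $t$ near $2T$. For $z\le\delta\ell/2$ we have $B\le C/T$ and $\ell^{-1/2}W\le C/T^2$. So (20) gives $e_j\le C/T+C/j^2$. Moreover $U$ differs from $u$ by an exponentially small amount, and (16) holds for every $\varsigma\in(0,1]$ with a constant depending on $\varsigma$.

Return to the coordinates of Section 2. As $T$ is arbitrary, there is $\delta_1>0$ such that, for large $t$ and $m(t)+1\le z\le\delta_1t$:

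- time differences of $u$ with bounded step are $O(1/t)$;
- second time differences with fixed steps are $O(1/t^2)$;
- there is $\psi(t,z)\in\mathbb R/P\mathbb Z$ such that
$$|u(t,\cdot)-\Phi(\cdot+\psi(t,z))|\le C/t+C/(z-m(t))^2\quad\text{on }[z,z+P+1].\tag{22}$$

Sum the increments of $\psi$ from $m(t)+Z$ to $2\sqrt t$. Their total is $O(1/Z+1/\sqrt t)$. With Lemma 4 and (W), this proves the theorem for $z\le2\sqrt t$, and shows that
$$\psi(t,z)=x_0-m(t)+o(1)\quad\text{for }\sqrt t/2\le z\le2\sqrt t.\tag{23}$$

Next let $t_n\to\infty$ and $\sqrt{t_n}/2\le z_n\le\delta_1t_n/2$. The functions
$$t_n\big[u(t_n+t,z_n+z)-\Phi(z_n+z+\psi(t_n,z_n))\big]$$
are bounded by $C(1+|t|+|z|)$ on sets exhausting $\mathbb R^2$. Along a subsequence they converge to a solution $w$ of (3), with $\Phi$ translated.

The second time differences of $w$ vanish, so $w_t$ is a bounded stationary solution. By the Liouville property, $w_t=\theta\Phi'$. Then $w-\theta[(t-\beta z)\Phi'+\Phi_1]$ is stationary and grows at most linearly, so it equals $\theta'\Phi'$. Here $|\theta|,|\theta'|\le C$. In particular, the coefficient of $\Phi'$ in $w$ is constant along the direction $(\beta,1)$.

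Comparing with (22), we obtain, for each fixed $R_0$ and all large $t$,
$$|\psi(t+\beta R_0,z+R_0)-\psi(t,z)|\le C/t,\qquad\sqrt t/2\le z\le\delta_1t/2,$$
with $C$ independent of $R_0$. Decrease $\delta$ so that $\delta$ and $\delta|\beta|$ are small compared with $\delta_1$ and $1$. Follow the line of direction $(\beta,1)$ from a point with $z\le\delta t$ back to the region of (23). This takes $O(t/R_0)$ steps, so $\psi$ changes by $O(1/R_0)$. Since $R_0$ is arbitrary,
$$\psi(t,z)=x_0-m(t-\beta z)+o(1)$$
uniformly for $\sqrt t\le z\le\delta t$. Together with (22) and (W), this proves the theorem. ∎

## 7 Proof of Theorem 2

We use the following facts about Wright's equation, written as
$$V'(\tau)=r\big(e^{-V(\tau-1)}-1\big),\qquad r\ge6.\tag{24}$$

- It has a unique slowly oscillating periodic solution $V_*$, up to translation, and $V_*\ge-r$. Apart from the simple multiplier $1$, all its Floquet multipliers lie in the open unit disc ([24]; see also [12]).
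- Its orbit attracts every solution that is positive on an interval of length one ([13], together with uniqueness).
- Its period satisfies $P_*(r)\to\infty$ as $r\to\infty$ [17].

By hyperbolicity $P_*$ is $C^1$. Hence $P_*'>0$ on an open unbounded set.

*Step 1: rescaling.* Here $\kappa=\ln p$, and (H) holds. From $\chi_0(c/2)\ge0$ we get $c^2h\le2\ln p$. Since $D\le1+c^2/4$, it follows that $\lambda ch=\ln(p/D)\sim\ln p$. Let $\lambda_+\in(\lambda,c+1)$ be the positive root of $\nu^2-c\nu-1$. Then $c\to\infty$ and $c^2h\to\infty$ as $p\to\infty$. Put $h_1=ch/\lambda_+<h$ and $\varepsilon=1/(ch\lambda_+)$. We have $h_1\kappa\to r$, $\varepsilon\to0$ and $\varepsilon\ge1/(3\ln p)$.

In the variable $\tau=z/(ch)$, factorizing the differential operator in (2) gives
$$\phi'+h_1\phi=h_1J[g(\phi)],\qquad J[f](\tau):=\int_0^\infty\varepsilon^{-1}e^{-s/\varepsilon}f(\tau-1+s)\,ds.\tag{25}$$
In particular $-h_1\phi\le\phi'\le\phi/\varepsilon$. The function $V=\phi-\kappa$ satisfies
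$$V'+h_1V=J[f_p(V)],\qquad f_p(V)=h_1\big((\kappa+V)e^{-V}-\kappa\big).\tag{26}$$
On $[-2r,\infty)$, the derivatives $f_p'$ and $f_p''$ are bounded uniformly in $p$, and $f_p\to r(e^{-V}-1)$ in $C^2_{loc}$.

*Step 2: the profile approaches $V_*$.* Let $\tau_0$ be the first point where $\phi=1$. On $[\tau_0-\varepsilon,\tau_0]$ we have $1/e\le\phi\le1$, so $g(\phi)\ge p/4$. By (25), $\phi(\tau_0+1)\ge h_1\varepsilon p/C\gg\kappa$.

We claim that $\phi>\kappa e^{-2h}$, and hence $V\ge-2r$, for $\tau\ge\tau_0+1$. At a first point $\tau_2$ of equality, $\phi'\le0$. On $[\tau_2-1,\tau_2-\frac12]$ we have $\kappa e^{-2h}\le\phi\le\kappa e^{-h}$, so $g(\phi)\ge2\kappa$. Then (25) gives $\phi'(\tau_2)>0$, a contradiction.

As $g(u)\le g(\kappa+1)<\kappa$ for $u\ge\kappa+1$, there is a first $\tau_1>\tau_0+1$ with $V(\tau_1)=1$. Because $\phi'\ge-h\phi$, we have $\tau_1-\tau_0\to\infty$, and $V(\tau_1+\cdot)$ is locally bounded uniformly in $p$. Every local limit of $V(\tau_1+\cdot)$ solves (24) and is at least $1$ on $\tau\le0$. It is therefore attracted by $V_*$. So, for large $p$, $V$ is as close as we wish to a translate of $V_*$ on an interval as long as we wish.

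*Step 3: verification of* (W). With the period as an unknown and a phase condition, $V_*$ is a non-degenerate solution of the periodic problem for (24). The compact fixed-point maps for (26) converge to that for (24), uniformly near $V_*$. By the Leray–Schauder degree, (26) has periodic solutions $V_p\to V_*$, with converging periods.

Consider $w'+h_1w=J[aw]$ on $\tau\ge-L$, with $|a|\le C_2:=\sup_p\sup_{[-2r,\infty)}|f_p'|$ and $w=O(e^{\lambda ch\tau})$ at $+\infty$. On $\tau>0$, in the weight $e^{\mu\tau}$, the associated integral operator has norm at most
$$\frac{C_2e^{-\mu}}{(\mu+h_1)(1-\varepsilon\mu)}.$$
For $\mu=\lambda ch$ this equals $C_2/(h_1p)$, which tends to $0$. For a large fixed $\mu$ it is below $1/2$. Thus Lemma 5(i) holds for this equation with $E=0$ and growth $e^{\mu\tau}$, uniformly in $p$, with $A$ computed over $[-L-1,0]$.

The compactness proof of Lemma 5(ii) now applies with $p\to\infty$. The limit is an entire solution of the variational equation of (24) at $V_*$ with polynomial growth at $-\infty$, hence a multiple of $V_*'$. So (ii) holds for large $p$, with $V_p$ in place of $\Phi$.

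Repeat Step 3 of Section 6 for $V$ and $V_p$, now with $E=0$ and finite memory. Once the distances $e_i$ are small, each $e_j$ is at most half the maximum of a fixed number of preceding ones. By Step 2 they are small initially, so they decay exponentially. Hence $V$ converges to a translate of $V_p$.

Finally, let $w$ be a Floquet solution at $V_p$ with exponent in $0\le\operatorname{Re}\nu\le\lambda ch$, or a solution of the form $\tau V_p'$ plus a periodic function. Its distances $\tilde e_j$ from the multiples of $V_p'$ are bounded for $j\le0$. As in Step 4 of Section 6, they satisfy the same recursion, so they vanish for $j\le0$. Thus $w$ is a multiple of $V_p'$, and (W) holds with $\Phi(z)=\kappa+V_p(z/ch)$. All these arguments are locally uniform in $r$.

*Step 4: instability.* That diffusion can destabilize homogeneous delayed oscillations goes back at least to [14]. Put $a_*=-re^{-V_*(\cdot-1)}$ and consider the periodic eigenvalue problem
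$$Y'+(s+k^2)Y=e^{-s}a_*Y(\cdot-1).\tag{27}$$
For $k=0$ it has the simple eigenvalue $s=0$, with $Y=V_*'$. Let $Y^*$ be the periodic adjoint solution. Since $a_*V_*'(\cdot-1)=V_*''$, simplicity means $\langle Y^*,V_*'+V_*''\rangle\ne0$, and
$$s=-k^2\frac{\langle Y^*,V_*'\rangle}{\langle Y^*,V_*'+V_*''\rangle}+O(k^4).$$
Normalize the period in (24), differentiate in $r$, and pair with $Y^*$. This gives $\langle Y^*,V_*'\rangle=-r(P_*'/P_*)\langle Y^*,V_*'+V_*''\rangle$. Hence
$$s=r(P_*'/P_*)k^2+O(k^4),$$
which is positive for small $k\ne0$ when $P_*'(r)>0$. Fix such a $k$.

Measure time in units of $h$, and put $\varepsilon'=1/(c^2h)$ and $k_1=k/\sqrt{\varepsilon'}$. The function $e^{(s-ik_1)t+ik_1\tau}Y(\tau)$ solves (3) precisely when
$$Y'+(s+h)Y+(k-i\sqrt{\varepsilon'}\,\partial_\tau)^2Y=e^{-s}h\,g'(\kappa+V_p(\cdot-1))\,Y(\cdot-1).$$
Normalize the period and invert the left-hand side by Fourier series. For $\operatorname{Re}s>0$, this gives an analytic family of compact operators. As $p\to\infty$, it converges in norm, locally uniformly in $s$, to the family associated with (27). By the operator version of Rouché's theorem, an eigenvalue with $\operatorname{Re}s>0$ persists for large $p$. The corresponding solution of (3) is bounded in $z$ and grows exponentially in $t$. ∎
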